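# Finite-state controllers and parametric Markov chains: a proof by rejection sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Junges et al. proved that finding a bounded-memory randomised controller for a partially observable Markov decision process (POMDP) is polynomial-time equivalent to parameter synthesis for simple parametric Markov chains. The main direction of their proof composes four model transformations. We replace them with one construction: propose a step blindly, then toss a parametric coin to keep it or undo it. Correctness follows from one matrix identity. The controller's own probability table serves as the parameter instantiation.

## 1. The theorem and previous work

### Definitions

All input models are finite and explicitly given, with rational data.

A **specification** consists of a set $G$ of goal states, a set $B$ of bad states, and a threshold $\lambda\in[0,1)$. For a Markov chain with matrix $T$, let $h_T(c)$ be the probability, starting from $c$, of *success*: reaching $G$ without first visiting $B$. We may assume $G\cap B=\varnothing$. The *value* of the chain is $h_T$ at the initial state. The specification holds if the value exceeds $\lambda$.

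A **POMDP** has states $S$, an initial state $s_0$, an observation map $O:S\to Z$, and a nonempty action set $A(z)$ for each observation $z$. It has transition probabilities $P(s,a,t)$ for $a\in A(O(s))$. It is *simple* if every state has either one action, or two actions that each lead to a single successor.

A **$k$-FSC** (finite-state controller) has memory nodes $N=\{0,\dots,k-1\}$ and starts at node $0$. On observing $z$ at node $n$, it draws an action $a\in A(z)$ with probability $\gamma(a\mid z,n)$. It then draws the next node $m$ with probability $\delta(m\mid z,n,a)$. Every joint distribution factors into a marginal and a conditional. We may therefore describe a $k$-FSC by an arbitrary family $\mu$ of distributions $\mu_{z,n}$ on $A(z)\times N$. Its value, $\operatorname{val}(\mu)$, is that of the chain

$$
T_\mu\big((s,n),(t,m)\big)=\sum_a \mu_{O(s),n}(a,m)\,P(s,a,t),
$$

with initial state $(s_0,0)$, goal set $G\times N$, and bad set $B\times N$.

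A **parametric Markov chain** (pMC) $D$ has polynomials in finitely many parameters as transition labels. An instantiation $x$ of the parameters is *well-defined* if it yields a Markov chain $D[x]$. A pMC is *simple* if every state has either a constant outgoing distribution, or two outgoing edges labelled $p$ and $1-p$ for a parameter $p$ [1, §4.1; 2, §2.1]. The parameters of a simple pMC range independently over $[0,1]$. Those that label no edge are irrelevant.

The decision problems are as follows.

- **∃k-FSC:** given a POMDP, a specification, and $k$ in unary, does some $k$-FSC satisfy the specification?
- **∃1-FSC:** the same problem with $k=1$.
- **∃INST:** given a pMC and a specification, does some well-defined instantiation satisfy it?

The prefix "simple" restricts the input to simple models.

> **Theorem** (Junges, Jansen, Wimmer, Quatmann, Winterer, Katoen and Becker [1, Theorems 3 and 1]). The problems ∃k-FSC, ∃1-FSC, simple-∃1-FSC and simple-∃INST are equivalent under polynomial-time many-one reductions. In particular, ∃k-FSC reduces to ∃INST.

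### The previous proof

The substantial direction is from ∃k-FSC to simple-∃INST. The proof in [1] has four stages:

1. Unfold the memory into a new POMDP.
2. Replace each action choice by a tree of binary choices, with fresh observations. The trees must agree across states that share an observation.
3. Insert states to separate the binary choices from their random outcomes.
4. Translate the resulting POMDP into a pMC.

This is the simplest earlier proof I know. The later complexity study [2] and the survey [3] refer to [1] for the result.

### What is new

The obstacle is that a controller chooses points in probability simplices, whereas a simple pMC has a cube of independent parameters. The binary trees of [1] overcome this by changing coordinates to conditional probabilities.

We need no change of coordinates. The simplex already lies inside the cube, and we build a chain whose value is unchanged when a block of parameters is multiplied by a positive number. The constraint that probabilities sum to one can then be dropped. This removes the trees, their consistency requirement, and all three intermediate POMDPs.

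The underlying device is von Neumann's rejection sampling [4]. Asadi, Chatterjee, Saona and Shafiee [5, Lemma 1] use waiting loops in a related reduction, from POMDPs to blind MDPs under memoryless policies. The contribution here is the construction in Proposition 2 and the resulting short proof. The easy converse reduction is that of [1].

Section 2 is the entire proof and uses no cited result.

## 2. The proof

We first show that waiting cannot help a Markov chain, and does no harm unless it lasts forever.

**Lemma 1.** Let $T$ and $Q$ be stochastic matrices on the same states, with the same goal and bad sets. Suppose that

$$
Q-I=R\,(T-I)
$$

for a nonnegative diagonal matrix $R$. Then $h_Q\le h_T$. If the diagonal of $R$ is positive, then $h_Q=h_T$.

*Proof.* The function $h=h_T$ is nonnegative, equals $1$ on $G$, and satisfies $Th=h$ outside $G\cup B$. By the hypothesis, $Qh=h$ there too. Induction on $j$ shows that the probability of success within $j$ steps of $Q$ is at most $h$. Letting $j\to\infty$ gives $h_Q\le h_T$. If the diagonal is positive, apply the same argument to $T-I=R^{-1}(Q-I)$. ∎

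**Proposition 2.** ∃k-FSC reduces to simple-∃INST.

*Proof.* Take a parameter $x_{z,n}(a,m)$ for all $z\in Z$, $n,m\in N$ and $a\in A(z)$. Put $L_z=k|A(z)|$. The pMC $D$ has the states $S\times N$, together with *proposal states*. Writing $z=O(s)$, its transitions follow two rules.

- **Propose.** From $(s,n)$, go to the proposal state $[s,n,a,m,t]$ with probability $P(s,a,t)/L_z$, for each $a\in A(z)$, $m\in N$ and $t\in S$.
- **Keep or undo.** From $[s,n,a,m,t]$, go to $(t,m)$ with probability $x_{z,n}(a,m)$. Otherwise return to $(s,n)$.

If $(t,m)=(s,n)$, the last two edges merge into one of probability $1$. The initial state is $(s_0,0)$, the goal set is $G\times N$, the bad set is $B\times N$, and the threshold is unchanged. This pMC is simple. Since $k$ is unary, it can be built in polynomial time.

The chain $D[x]$ alternates between $S\times N$ and proposal states, which are neither goal nor bad. Its value is therefore that of its two-step matrix $Q_x$ on $S\times N$. Let $e_c$ denote the unit row vector at $c$. Row $(s,n)$ of $Q_x-I$ is

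$$
\frac1{L_z}\sum_{a,m,t}x_{z,n}(a,m)\,P(s,a,t)\,\big(e_{(t,m)}-e_{(s,n)}\big).
$$

For a controller $\mu$, the same row of $T_\mu-I$ is

$$
\sum_{a,m,t}\mu_{z,n}(a,m)\,P(s,a,t)\,\big(e_{(t,m)}-e_{(s,n)}\big).
$$

Hence, whenever $x_{z,n}=w_{z,n}\,\mu_{z,n}$ for scalars $w_{z,n}\ge0$, we have

$$
Q_x-I=R\,(T_\mu-I),\qquad R=\operatorname{diag}\big(w_{O(s),n}/L_{O(s)}\big). \tag{1}
$$

Given a controller $\mu$, take $x=\mu$. Every $w_{z,n}$ is then $1$, so (1) and Lemma 1 give $\operatorname{val}(D[x])=\operatorname{val}(\mu)$.

Conversely, let $x$ be an instantiation with entries in $[0,1]$. Each nonnegative vector $x_{z,n}$ is a nonnegative multiple of some distribution $\mu_{z,n}$: normalise it, or choose any distribution if it is zero. For this controller, (1) and Lemma 1 give $\operatorname{val}(\mu)\ge\operatorname{val}(D[x])$.

Thus some controller has value above $\lambda$ exactly when some instantiation does. ∎

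**Proof of the Theorem.** A simple pMC can be read as a simple POMDP on the same states. A state with edges $p$ and $1-p$ receives the observation $p$ and two actions, *heads* and *tails*, which follow the respective edges deterministically. All other states receive one common fresh observation and a single action with their given distribution.

A 1-FSC is then exactly a choice of a heads probability $x(p)\in[0,1]$ for each $p$, and it induces the chain $D[x]$. This gives the second reduction in the cycle

$$
\exists k\text{-FSC}\ \le_P\ \text{simple-}\exists\text{INST}\ \le_P\ \text{simple-}\exists1\text{-FSC}\ \le_P\ \exists1\text{-FSC}\ \le_P\ \exists k\text{-FSC}.
$$

The first is Proposition 2, and the last two are inclusions of special cases. Finally, simple-∃INST is a special case of ∃INST. ∎

**Remark.** The proof covers all controllers, including those that assign probability zero to some choices. It also works verbatim for specifications "value $\ge\lambda$". The construction introduces cycles and changes path lengths, so it makes no claim about step-bounded objectives. These are not part of the theorem.

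## Appendix. Wider classes of pMCs

This appendix is not used above. It shows that the equivalence does not depend on how "simple" is read.

Section 4 of [1] first describes simple pMCs only by requiring labels in $\mathbb Q\cup\{p,1-p\}$. Its proof uses the row structure stated in our Section 1, and [2] explicitly requires rows to sum to one identically. The label condition alone would also allow rows such as $(p,q,r)$, which constrain the parameters. Proposition 4 covers that reading as well.

**Lemma 3** (Chonev's trick [6]; see also [2]). Deciding whether a rational polynomial $F$ of bounded degree is positive somewhere on the unit cube reduces to simple-∃INST.

*Proof.* Write $F=\sum_j c_jM_j$ with monomials $M_j$, and put $C=1+\sum_j|c_j|$. The chain chooses $j$ with probability $|c_j|/C$ and fails with the remaining probability. It then tosses one coin for each variable factor of $M_j$, with that variable as its heads probability. If $c_j>0$, it succeeds when all coins show heads. If $c_j<0$, it succeeds when some coin shows tails. Its value is $\lambda+F/C$, where $\lambda=\sum_{c_j<0}|c_j|/C\in[0,1)$. ∎

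**Proposition 4.** For pMCs with labels in $\mathbb Q\cup\{p,1-p\}$ and no condition on rows, ∃INST reduces to simple-∃INST.

*Proof.* **A strict certificate.** Let $T$ be stochastic and put $U=S\setminus(G\cup B)$. We claim that $h_T(s_0)>\lambda$ exactly when there are $\beta\in[0,1]$ and $v\in[-1,1]^S$, with $v=1$ on $G$ and $v=0$ on $B$, such that

$$
v(s_0)>\lambda,\qquad v(s)<\beta\,(Tv)(s)\quad(s\in U). \tag{2}
$$

Suppose (2) holds. If $v-h_T$ had a positive maximum $d$, attained at $s$, then $s\in U$ and

$$
v(s)<\beta\,(h_T(s)+d)\le v(s),
$$

a contradiction. So $h_T(s_0)\ge v(s_0)>\lambda$.

Conversely, suppose $h_T(s_0)>\lambda$. Let $\tau$ be the time of success, infinite on failure, and put $g(s)=\mathbb E_s[\beta^\tau]$. For $\beta<1$ close to $1$, we have $g(s_0)>\lambda$, and $g=\beta Tg$ on $U$. Obtain $v$ by subtracting a small $\eta>0$ from $g$ on $U$. Then $\beta Tv\ge g-\beta\eta>v$ on $U$, which proves the claim.

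**Removing equations.** Discard unused parameters. The well-defined instantiations form a rational polytope $K$ in the unit cube. Use linear programming to test whether $K$ is empty, and output a fixed no-instance if it is. Otherwise, use linear programming to find the *null* labels, meaning those that vanish throughout $K$. By averaging, $K$ contains a point $x^*$ at which all other labels are positive.

Solve the linear equations saying that rows sum to $1$ and null labels vanish. This expresses the transition matrix as an affine function $T_y$ of a subset $y$ of the parameters. The instance is positive exactly when, for some $y$ in the unit cube, all non-null labels are positive and (2) is solvable for $T_y$. Indeed, these conditions make $T_y$ stochastic with value above $\lambda$. In the other direction, take a satisfying point of $K$ together with its certificate, and move the point slightly towards $x^*$. The strict inequalities (2) persist.

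**One polynomial.** After rescaling the variables $v(s)$ to $[0,1]$, we have a system $f_1>0,\dots,f_r>0$ of degree at most three on a unit cube. Divide each $f_i$ by one plus the sum of the absolute values of its coefficients, so that $f_i\le1$ on the cube. With new variables $t,u_1,\dots,u_r\in[0,1]$, put

$$
F=t^2-\sum_i(f_i-t-u_i)^2 .
$$

If $F>0$, then $|f_i-t-u_i|<t$, so $f_i>u_i\ge0$ for every $i$. If all $f_i>0$, then $t=\min_i f_i$ and $u_i=f_i-t$ give $F>0$. Apply Lemma 3. ∎

**Arbitrary polynomial labels.** One published result extends the equivalence to all pMCs. Ouaknine and Worrell [7] reduce the universal theory of the reals, in polynomial time, to deciding whether a degree-four rational polynomial is nonnegative on the unit cube. Taking complements and changing the sign, Lemma 3 shows that simple-∃INST is $\exists\mathbb R$-hard. Unrestricted ∃INST lies in $\exists\mathbb R$, since well-definedness together with (2) is an existential sentence. Hence all five problems are $\exists\mathbb R$-complete. This last statement combines known results and goes beyond the theorem of [1]. It is the only place where [7] is used.
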